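\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Finiteness of stable elasticae in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension three or higher, the number of stable elasticae with given clamped boundary data is bounded by a universal constant, up to congruence. More generally, the number of elasticae of Morse index at most $k$ is bounded by a universal multiple of $(k+1)^2$, and this order is attained for generic data in $\R^3$. No nondegeneracy is assumed.
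\end{abstract}

\maketitle

\section{Introduction}

Every elastica can be written in terms of elliptic functions. These formulae, however, say little about how many elasticae satisfy a given boundary condition, or which of them are stable.

Miura \cite{Miura24} proved that elasticae of bounded energy are smoothly compact away from straight segments, and deduced that global minimizers depend stably on clamped boundary data. Here we pass from compactness to finiteness, and from global minimizers to all stable elasticae. Our main result says that a wire in space, modelled by its bending energy alone, has at most a universal number of stable shapes, however its ends are clamped.

\subsection{Finiteness}

Let $n\geq2$, $L>0$ and $\Gamma=(P_0,P_1,V_0,V_1)\in\R^n\times\R^n\times\S^{n-1}\times\S^{n-1}$. Write $P:=P_1-P_0$. We always assume $|P|<L$, since otherwise only a segment can be admissible. Let $\A_{\Gamma,L}$ be the set of unit-speed curves $\gamma\in W^{2,2}(0,L;\R^n)$ with
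\[
\gamma(0)=P_0,\quad \gamma(L)=P_1,\quad \gamma'(0)=V_0,\quad \gamma'(L)=V_1.
\]
An \emph{elastica} is a critical point in $\A_{\Gamma,L}$ of the bending energy
\[
\B[\gamma]:=\int_0^L|\gamma''|^2ds.
\]
We write $\ind\gamma$ for its Morse index, and call it \emph{stable} if $\ind\gamma=0$. Every local minimizer is stable in this sense.

The data are called \emph{closed} if $P=0$ and $V_0=V_1$. Two elasticae in $\A_{\Gamma,L}$ are \emph{equivalent} if they differ by an isometry of $\R^n$; for closed data we also allow a shift of the parameter. Let $\cN_k(\Gamma,L)$ be the number of equivalence classes of elasticae in $\A_{\Gamma,L}$ with index at most $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n\geq3$, all $(\Gamma,L)$ with $|P|<L$, and all $k\geq0$,
\[
\cN_k(\Gamma,L)\leq C(k+1)^2.
\]
In particular, $\B$ has at most $C$ inequivalent local minimizers in $\A_{\Gamma,L}$.
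\end{theorem}

The exponent cannot be improved.

\begin{theorem}\label{thm:lower}
Let $n=3$ and $0<|P|<L$. If neither $V_0$ nor $V_1$ is parallel to $P$, then $\liminf_{k\to\infty}k^{-2}\cN_k(\Gamma,L)>0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} is false for $n=2$, where each total turning angle carries its own local minimizer (cf.\ \cite{Miura20}). In $\R^3$ a local minimizer need not be global (Example \ref{ex:helix}), so $C\geq2$. Our proof gives no numerical value for $C$, and the largest possible number of stable elasticae remains undetermined.
\end{remark}

The main difficulty is that elasticae can be degenerate critical points, so a priori they might form continua. We show that this happens only through symmetry. This part also holds in the plane.

\begin{theorem}\label{thm:discrete}
Let $n\geq2$, $|P|<L$ and $E>0$. Then $\A_{\Gamma,L}$ contains only finitely many inequivalent elasticae with $\B\leq E$.
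\end{theorem}

\subsection{Morse index and smooth compactness}

The index turns out to be essentially a visible quantity. By a \emph{vertex} we mean a critical point of $|\gamma''|^2$ in the open interval $(0,L)$.

\begin{theorem}\label{thm:index}
An elastica in $\R^3$ with nonconstant curvature and exactly $N$ vertices satisfies
\[
N-4\leq\ind\gamma\leq N.
\]
In particular, a stable one has at most four vertices.
\end{theorem}

The number four is optimal (Example \ref{ex:four}). As a consequence, an index bound can replace the energy bound in the compactness theorem of \cite{Miura24}.

\begin{corollary}\label{cor:compact}
Let $n\geq3$. Every elastica $\gamma\in\A_{\Gamma,L}$ satisfies
\begin{equation}\label{eq:energy}
(L-|P|)\,\B[\gamma]\leq2\pi^2(\ind\gamma+5)^2.
\end{equation}
If $(\Gamma_j,L_j)\to(\Gamma,L)$ with $|P|<L$, then any sequence of elasticae $\gamma_j\in\A_{\Gamma_j,L_j}$ of bounded index, parametrized on $[0,1]$ with constant speed, has a subsequence converging smoothly to an elastica with data $(\Gamma,L)$.
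\end{corollary}

Stability of elasticae in the plane was analysed by Maddocks \cite{Maddocks} and Sachkov \cite{Sachkov}. In particular, a stable planar elastica has at most two interior inflection points, and Theorem \ref{thm:index} is a spatial counterpart of this fact. In space, the previous results known to us concern special classes: closed curves, for which Langer--Singer classified all elasticae and showed that only the circle is stable \cite{LS84,LS85}; planar curves under spatial perturbations \cite{Maddocks}; helical rods \cite{BB}; and curves to which the cut-and-paste criteria of Miura--Yoshizawa apply \cite[Section 7]{MY}. We know of no earlier finiteness theorem covering all clamped data.

The proof of Theorem \ref{thm:main} has three parts.
\begin{itemize}
\item The index controls the number of periods of the curvature. Here we cut and paste Jacobi fields at the vertices, an infinitesimal version of the idea in \cite{MY}.
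\item There are no nontrivial continua of elasticae (Proposition \ref{prop:rigid}). Along a continuum, the conservation laws would confine certain values of Weierstrass functions to an algebraic surface, which a transcendence argument forbids.
\item The boundary value problem is a family of equations in an o-minimal structure, depending on two integers. The number of its solutions is therefore uniformly bounded for each pair of integers. Uniformity of this kind goes back to the work of Varchenko and Khovanskii on abelian integrals \cite{Var,Kho}.
\end{itemize}

Section \ref{sec:index} treats the index and contains the examples. Theorem \ref{thm:discrete} is proved in Section \ref{sec:rigid}, and Theorems \ref{thm:main} and \ref{thm:lower} in Section \ref{sec:count}.

\section{Index}\label{sec:index}

\subsection{The pendulum equation}

We take $T:=\gamma'\in W^{1,2}(0,L;\S^{n-1})$ as the unknown. The constraint $\int_0^LT\,ds=P$ is regular because $T$ is nonconstant. Thus $\A_{\Gamma,L}$ is a Hilbert manifold with tangent space
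\[
\cH_0:=\Big\{\phi\in\cH \Bigm| \int_0^L\phi\,ds=0\Big\},\qquad
\cH:=\{\phi\in W^{1,2}_0(0,L;\R^n)\mid\phi\perp T\}.
\]
A curve is an elastica if and only if $T$ is critical for $\int(\frac12|T'|^2-\langle J,T\rangle)ds$ with some, necessarily unique, $J\in\R^n$. With $z:=\langle J,T\rangle$ and $a:=|J|$, this means
\begin{equation}\label{eq:EL}
T''+\mu T+J=0,\qquad \mu:=|T'|^2-z.
\end{equation}
Solutions are analytic and extend to $\R$. The Hessian of $\frac12\B$ is the restriction to $\cH_0$ of
\[
Q(\phi):=\int_0^L\big(|\phi'|^2-\mu|\phi|^2\big)ds.
\]
The quantity $H:=\frac12|T'|^2+z$ is constant, and
\begin{equation}\label{eq:z}
\mu=2H-3z,\qquad z''=3z^2-2Hz-a^2,\qquad \B[\gamma]=2HL-2\langle J,P\rangle.
\end{equation}

Differentiating \eqref{eq:EL} gives the linear equation $T'''+(\mu T)'=0$. Hence every elastica lies in a three-dimensional affine subspace, and its index there is at most its index in $\R^n$ if $n\geq3$. Moreover, the invariants
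\[
\I:=(H,a^2,z(0),z'(0))
\]
determine $z$, $\mu$ and the Gram matrix of $T(0),T'(0),T''(0)$. They thus determine all products $\langle T(s),T(\tilde s)\rangle$. So two elasticae of equal length are congruent if and only if they have the same $\I$. It therefore suffices to prove our upper bounds and finiteness statements for $n=3$, which we assume from now on.

Put $K:=T\times T'$. Then
\begin{equation}\label{eq:K}
T'=K\times T,\qquad K'=J\times T,\qquad K(L)-K(0)=J\times P,
\end{equation}
and $c:=\langle J,K\rangle$ is constant. Since $z'=\det(J,K,T)$, the Gram determinant of these three vectors gives
\begin{equation}\label{eq:F}
z'^2=F(z),\qquad F(x):=2(H-x)(a^2-x^2)-c^2.
\end{equation}

Suppose that the curvature, or equivalently $z$, is nonconstant. The vertices are then the zeros of $z'$ in $(0,L)$. All zeros of $z'$ are simple, and $z$ is even about each of them. Since $F$ is positive somewhere in $(-a,a)$ and $F(\pm a)=F(H)=-c^2$, we have
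\begin{equation}\label{eq:roots}
F(x)=2(x-z_-)(z_+-x)(z_*-x),\quad -a\leq z_-<z_+\leq a\leq z_*,\quad H\leq z_*.
\end{equation}
If $z_+<z_*$, then $z$ oscillates periodically between $z_\pm$. Otherwise $c=0$ and $H=a$, which is the planar borderline elastica.

If $z$ is constant, then so is $\mu$, and $\gamma$ is a helix or a circle. In this case $\mu=\omega^2$, where $\omega:=(\kappa^2+\mathfrak t^2)^{1/2}$ and $\kappa,\mathfrak t$ are the curvature and the torsion.

Finally, set $\I_\Gamma:=\I$ for non-closed data and $\I_\Gamma:=(H,a^2,c^2)$ for closed data. \emph{Elasticae in $\A_{\Gamma,L}$ with the same $\I_\Gamma$ are equivalent.} Indeed, for closed data a nonconstant $z$ has $a>0$ and is determined by \eqref{eq:F} up to a shift, while a constant $z$ forces $z=a=0$.

\subsection{Vertices and index}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $X_1:=T'$ and $X_2:=J\times T$, and let $\mathcal X$ be their span over the constants. By \eqref{eq:EL}, all $X,Y\in\mathcal X$ satisfy
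\begin{equation}\label{eq:jacobi}
X\perp T,\qquad X''+\mu X\parallel T,\qquad \langle X',Y\rangle=\langle X,Y'\rangle.
\end{equation}
Also $\det(X_1,X_2,T)=-z'$. As the zeros of $z'$ are simple, the vectors $X_1,X_2$ span exactly a line at each of the vertices $v_1<\dots<v_N$.

We first prove the upper bound. Consider those $\phi\in\cH$ whose value at each $v_i$ lies on this line. They form a subspace of codimension at most $N$, in which smooth fields are dense. For such a smooth field, Cramer's rule gives $\phi=\alpha_1X_1+\alpha_2X_2$ with $\alpha_i$ smooth on $[0,L]$. By \eqref{eq:jacobi},
\[
|\phi'|^2-\mu|\phi|^2=|\alpha_1'X_1+\alpha_2'X_2|^2+\langle\phi,\alpha_1X_1'+\alpha_2X_2'\rangle'.
\]
So $Q\geq0$ on this subspace, and $\ind\gamma\leq N$.

For the lower bound let $N\geq5$, and choose $Y_i\in\mathcal X\setminus\{0\}$ with $Y_i(v_i)=0$. The Gram matrix of $X_1,X_2$ has entries $2(H-z)$, $c$ and $a^2-z^2$. Since $z(v_{i+2})=z(v_i)$, it follows that $Y_i(v_{i+2})=0$. Hence
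\[
\phi_i:=Y_i\mathbf 1_{[v_i,v_{i+2}]},\qquad 1\leq i\leq N-2,
\]
are linearly independent elements of $\cH$. For $j\geq i$, integration by parts gives $Q(\phi_i,\phi_j)=\langle Y_i',\phi_j\rangle(v_{i+2})$. This is clearly zero unless $j=i+1$. In that case it equals $\langle Y_i,Y_{i+1}'\rangle(v_{i+2})=0$, by \eqref{eq:jacobi}. Thus $Q$ vanishes identically on the span of the $\phi_i$.

Since $\langle J,Y_i\rangle$ is a constant multiple of $z'$, we have $\langle J,\int\phi_i\,ds\rangle=0$. So the span meets $\cH_0$ in a subspace $W$ of dimension at least $N-4$.

Any element of the kernel of $Q|_{\cH_0}$ solves a linear differential equation with analytic coefficients, and is therefore analytic. The elements of $W$ vanish on $[0,v_1]$, so $W$ meets the kernel trivially. By the spectral theorem, $\cH_0$ has a subspace of codimension $\ind\gamma$ on which $Q$ vanishes only at elements of the kernel. This subspace meets $W$ trivially, whence $\ind\gamma\geq\dim W\geq N-4$.
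\end{proof}

\begin{lemma}\label{lem:helix}
An elastica of constant curvature satisfies $\omega L\leq\pi(\ind\gamma+5)$.
\end{lemma}

\begin{proof}
Let $\mathbf n,\mathbf b$ be the normal and the binormal. For $h\in W^{2,2}_0(0,L)$ put $\phi:=2\mathfrak th\,\mathbf n+h'\mathbf b$. The Frenet equations give
\[
Q(\phi)=\int_0^L\big(h''^2-(\kappa^2+4\mathfrak t^2)h'^2\big)ds\leq\int_0^L(h''^2-\omega^2h'^2)\,ds.
\]
Take $h'$ in the span of $\sin(j\pi s/L)$, $1\leq j<\omega L/\pi$, on which the last form is negative definite. This span has dimension at least $\omega L/\pi-1$. The conditions $\int h'\,ds=0$ and $\int\phi\,ds=0$ remove at most four dimensions.
\end{proof}

We will use the following result \cite[Theorem 1.1]{Miura24}. \emph{A sequence of constant-speed elasticae on $[0,1]$, with bounded energy and with lengths bounded away from $0$ and $\infty$, has a subsequence which after translations converges in $C^1$ to an elastica. The convergence is smooth if the limit is not a segment.}

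\begin{proof}[Proof of Corollary \ref{cor:compact}]
For constant curvature, \eqref{eq:energy} follows from $\B\leq\omega^2L$ and Lemma \ref{lem:helix}. Otherwise $[0,L]$ splits into $N+1$ intervals on which $z$ is monotone. For $z_-<x<z_+$, \eqref{eq:roots} yields
\[
\frac{a-x}{\sqrt{z_*-x}}\leq\frac{2a}{\sqrt{z_*+a}},\qquad \frac{H-x}{\sqrt{z_*-x}}\leq\sqrt{z_*+a}.
\]
Using $ds=|dz|/\sqrt{F(z)}$ and $\int_{z_-}^{z_+}((x-z_-)(z_+-x))^{-1/2}dx=\pi$, we get
\begin{align*}
L-|P|&\leq\frac1a\int_0^L(a-z)\,ds\leq\frac{\sqrt2\,\pi(N+1)}{\sqrt{z_*+a}},\\
\B[\gamma]&=2\int_0^L(H-z)\,ds\leq\sqrt2\,\pi(N+1)\sqrt{z_*+a}.
\end{align*}
Multiplying these and applying Theorem \ref{thm:index} gives \eqref{eq:energy}. The second assertion now follows from the quoted compactness theorem, since $|P|<L$ excludes a straight limit.
\end{proof}

\subsection{Examples}

Both examples use Wirtinger's inequality: every $\phi\in\cH_0$ satisfies $\int|\phi'|^2\geq(2\pi/L)^2\int|\phi|^2$, with equality only for $\phi=b\sin(2\pi s/L)$, $b\in\R^3$.

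\begin{example}[Four vertices]\label{ex:four}
Take $a=1$, $c=0$ and let $H\downarrow-1$. These are small planar oscillations of the pendulum. We have $\mu\to1$ uniformly, and the distance between consecutive zeros of $z'$ tends to $\pi/2$. Hence a suitably placed arc of length $7\pi/4$ has four vertices and is stable.
\end{example}

\begin{example}[A local minimizer which is not global]\label{ex:helix}
Identify $\R^3=\C\times\R$ and let $T(s)=(e^{is}\sin\vartheta,\cos\vartheta)$ with $0<\vartheta<\pi/2$, so that $\mu=1$. No nonzero constant vector is orthogonal to $T$ throughout, so $Q$ is positive definite on $\cH_0$ for $L=2\pi$. This persists for $L$ slightly larger than $2\pi$, and the helix is then a strict local minimizer. Replacing $e^{is}$ by $e^{-is}$ on $[0,2\pi]$ gives an admissible curve of the same energy which is not $C^2$. Since global minimizers are smooth, the helix is not one of them.
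\end{example}

\section{Rigidity}\label{sec:rigid}

By scaling we assume $L=1$ in the rest of the paper.

\subsection{A transcendence lemma}

Let $\wp,\zeta,\sigma$ be the Weierstrass functions with invariants $g_2,g_3$, and let $j$ be the modular invariant. The next lemma is an instance of the Ax--Schanuel principle, for which see \cite{BCFN}. We give a direct proof from Mahler's theorem \cite{Mahler} that $\tau$ and the Eisenstein series $E_2(\tau),E_4(\tau),E_6(\tau)$ are algebraically independent over $\C$.

\begin{lemma}\label{lem:trans}
Let $g_2,g_3$ be holomorphic functions on a disc, not both constant, with $g_2^3-27g_3^2$ nowhere zero. Suppose that the number $1$ is a period of $\wp$ either at every point of the disc or at none. In the first case let $\mathcal K:=\C(g_2,g_3,\eta)$, where $\eta=\zeta(u+1)-\zeta(u)$. In the second case let $\mathcal K:=\C(g_2,g_3,\wp(1),\zeta(1))$. Then $\trdeg_\C\mathcal K\geq3$.
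\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be a basis of periods, with quasi-periods $\eta_1,\eta_2$ and $\tau=\omega_2/\omega_1$. Put
\[
\Pi:=\begin{pmatrix}\omega_1&\omega_2\\ \eta_1&\eta_2\end{pmatrix}.
\]
By Legendre's relation, $\det\Pi$ is a nonzero constant. The functions $\omega_1\eta_1$, $\omega_1^4g_2$, $\omega_1^6g_3$ are nonzero constant multiples of $E_2,E_4,E_6$. So Mahler's theorem shows that along any holomorphic arc on which $j$ is nonconstant,
\begin{equation}\label{eq:mahler}
\trdeg_\C\C(g_2,g_3,\Pi)\geq4.
\end{equation}

\emph{Step 1: Special cases.}
If $1$ is a period, we may take $\omega_1$ constant. Then $\tau$ is nonconstant and $\mathcal K$ contains $E_2,E_4,E_6$, so we are done. The same argument applies if $\wp'(1)\equiv0$, since then $2$ is a period with quasi-period $2\zeta(1)$.

Next suppose that $1$ is not a period and $j$ is constant. Then $(g_2,g_3)=(\lambda^4g_2^0,\lambda^6g_3^0)$ with $\lambda$ nonconstant, and $\wp(1)=\lambda^2\wp_0(\lambda)$, $\zeta(1)=\lambda\zeta_0(\lambda)$ for a fixed lattice. The functions $\lambda,\wp_0(\lambda),\zeta_0(\lambda)$ are algebraically independent. Indeed, translations by periods fix $\wp_0$ and move $(\lambda,\zeta_0)$ by a Zariski dense subgroup of $\C^2$. This settles the case.

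From now on $1$ is not a period, $\wp'(1)\not\equiv0$, and $j$ is nonconstant.

\emph{Step 2: A differential system.}
Let $E:=4g_2\partial_{g_2}+6g_3\partial_{g_3}$ and $D:=12g_3\partial_{g_2}+\frac23g_2^2\partial_{g_3}$. Homogeneity and Weierstrass's equation $\sigma_{uu}-D\sigma+\frac1{12}g_2u^2\sigma=0$ give the classical formulae (cf.\ \cite{FS})
\begin{align*}
E\wp&=2\wp+u\wp', & D\wp&=2\zeta\wp'+4\wp^2-\tfrac23g_2,\\
E\zeta&=\zeta-u\wp, & D\zeta&=-2\zeta\wp-\wp'+\tfrac16g_2u.
\end{align*}
Let $\epsilon,\delta$ be the rational $1$-forms dual to $E,D$. Using $(x,y)=(\wp(u),\wp'(u))$, regard $\Phi:=(u,\zeta(u))^\top$ as a local function of $(g_2,g_3,x,y)$. The formulae then read
\[
d\Phi=A\Phi+\vartheta,\qquad
A=\begin{pmatrix}-\epsilon&-2\delta\\ \frac16g_2\delta&\epsilon\end{pmatrix},\qquad
\vartheta=\begin{pmatrix}\vartheta_1\\ -x\vartheta_1-y\delta\end{pmatrix},
\]
where $\vartheta_1=y^{-1}(dx-2x\epsilon-(4x^2-\frac23g_2)\delta)$. Subtracting two branches of $\Phi$ gives $d\Pi=A\Pi$.

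Let $\mathcal C$ be the arc $(g_2,g_3,\wp(1),\wp'(1),\zeta(1))$ in $\C^5$, with coordinates $(g_2,g_3,x,y,w)$. Let $W$ be its Zariski closure. It is irreducible of dimension $\trdeg_\C\mathcal K$, and we suppose for contradiction that $\dim W\leq2$. By shrinking the disc we may assume that $\mathcal C$ is immersed and lies in any prescribed nonempty Zariski open subset of $W$.

Near a point of $\mathcal C$, choose the branch of $u$ which equals $1$ on $\mathcal C$. Put
\[
\Xi:=(1,w)^\top,\qquad \Psi:=\Pi^{-1}(\Xi-\Phi).
\]
Then $\Psi=0$ on $\mathcal C$, and
\[
d\Psi=\Pi^{-1}\theta,\qquad \theta:=d\Xi-A\Xi-\vartheta.
\]
Note that $\theta$ is a \emph{rational} $\C^2$-valued $1$-form on $W$, which annihilates the tangent of $\mathcal C$.

\emph{Step 3: The form $\theta$ is not identically zero.}
Otherwise $\Psi\equiv0$, so $x=\wp(1;g_2,g_3)$ on an open subset of $W$. Take an irreducible algebraic curve in $W$ meeting this subset, on which $j$ is nonconstant, and let $Y$ be its smooth projective model. Since $\sigma$ is entire in $(u,g_2,g_3)$, the identity continues to all of $Y$ outside the poles of $g_2,g_3$. As $x$ has finitely many poles, $1$ is a period at only finitely many points of $Y$.

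On the other hand, $g_2$ or $g_3$ has a pole on $Y$. Take a parameter $\varepsilon$ on a branched cover near this pole, and an integer $r\geq1$, such that $\tilde g_2=\varepsilon^{4r}g_2$ and $\tilde g_3=\varepsilon^{6r}g_3$ are holomorphic and not both zero at $\varepsilon=0$. The cubic $4X^3-\tilde g_2X-\tilde g_3$ has a simple root at $\varepsilon=0$. Integrating its inverse square root around the other two roots gives a holomorphic period $\tilde\omega(\varepsilon)$ with $\tilde\omega(0)\neq0$. Then $\varepsilon^r\tilde\omega(\varepsilon)$ is a period for $(g_2,g_3)$, and it takes the value $1/m$ near $\varepsilon=0$ for every large integer $m$. So $1$ is a period at infinitely many points, a contradiction.

\emph{Step 4: Conclusion.}
By Step 3 we have $\dim W=2$. The wedge product of the two components of $\theta$ vanishes at the points of $\mathcal C$, hence on $W$. So $\theta=U_1\theta_0$, with a nonzero rational $1$-form $\theta_0$ and a nonzero rational vector $U_1$. We may assume that both are regular and nonzero near $\mathcal C$.

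Thus $d\Psi$ has constant rank one. Locally $\Psi=\psi\circ h$, where $\psi$ is an immersed curve in $\C^2$ and $h$ is a scalar function vanishing on $\mathcal C$. Choose a rational vector field $\xi$ with $\theta_0(\xi)=1$. Put $f:=\xi h$ and $U_2:=\xi U_1-A(\xi)U_1$; the latter is again rational. Then $U_1=\Pi\,\xi\Psi$ and $U_2=\Pi\,\xi\xi\Psi$, so
\[
U_1=f\,\Pi\psi'(h),\qquad \det(U_1,U_2)=f^3\det\Pi\,\det(\psi'(h),\psi''(h)).
\]

Suppose that $\det(U_1,U_2)\not\equiv0$. Along $\mathcal C$ we have $h=0$, so $f$ is algebraic over $\mathcal K$, and hence so is $\Pi\psi'(0)$. Since $\det\Pi$ is constant, $\Pi$ has transcendence degree at most one over $\mathcal K$. This contradicts \eqref{eq:mahler}.

Suppose that $\det(U_1,U_2)\equiv0$. Then $\psi'$ has a constant direction $v$, and $\Pi v\parallel U_1$ on an open subset of $W$. Restrict to an algebraic curve $Y$ meeting this subset, on which $j$ is nonconstant. There $\Pi$ has transcendence degree at most two over $\C(Y)$, which again contradicts \eqref{eq:mahler}.
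\end{proof}

\subsection{Families of elasticae}

Fix $\Gamma$. By \eqref{eq:K}, the elasticae in $\A_{\Gamma,1}$ correspond bijectively, through $(J,K_0):=(J,K(0))$, to the points of a real analytic subset $\mathcal Z\subset\R^6$.

\begin{proposition}\label{prop:rigid}
The map $\I_\Gamma$ is constant along every real analytic curve in $\mathcal Z$.
\end{proposition}

\begin{proof}
Let $t$ be the parameter of the curve. By analyticity we may pass to subintervals at will. Since the elasticae are critical points, their energy is a constant $B>0$, and \eqref{eq:z} gives
\begin{equation}\label{eq:HB}
H=\tfrac12B+\langle J,P\rangle.
\end{equation}

\emph{Step 1: Degenerate shapes.}
Suppose that the curvature is constant in $s$ for every $t$. Then $\kappa^2=B$ and
\[
|V_1-V_0|^2=2B\omega^{-2}(1-\cos\omega).
\]
So $\omega$ is independent of $t$. Hence so are $z=B-\omega^2$, $H$, and $a^2=-\omega^2z$.

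Suppose next that all the elasticae are borderline. Each lies in a plane containing the direction $J$. For a suitable orientation, the angle $\alpha\in(0,2\pi)$ from $J$ to $T$ satisfies $\alpha'=2\sqrt a\sin\frac\alpha2$. Let $\alpha_0,\alpha_1$ be its end values. Then
\[
B=4\sqrt a\,(\cos\tfrac{\alpha_0}2-\cos\tfrac{\alpha_1}2),\qquad
|J\times P|=2\sqrt a\,|\sin\tfrac{\alpha_1}2-\sin\tfrac{\alpha_0}2|.
\]
Together with $\langle J,P\rangle=a-\frac12B$, these give
\[
a(1-|P|^2)=B-8+8\cos\tfrac{\alpha_1-\alpha_0}2.
\]
As $\cos(\alpha_1-\alpha_0)=\langle V_0,V_1\rangle$, there are finitely many possibilities for $\alpha_1-\alpha_0$ and for $a$. By the formula for $B$, the same holds for $\alpha_0$. So $\I$ is constant.

We may now assume that $z$ is nonconstant and $F$ has simple roots, for every $t$. By \eqref{eq:F},
\begin{equation}\label{eq:wp}
z(s)=\frac H3+2\wp(s+\beta),\qquad g_2=a^2+\frac{H^2}3,\qquad g_3=\frac{c^2}4-\frac{Ha^2}3+\frac{H^3}{27}.
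\end{equation}
Here $\beta=\beta(t)$ is analytic, and $\beta+\R$ contains no lattice point. Integration gives
\begin{equation}\label{eq:zeta}
\langle J,P\rangle=\frac H3-2\big(\zeta(\beta+1)-\zeta(\beta)\big).
\end{equation}
We may also assume that $1$ is a period either for all $t$ or for none. All functions of $t$ extend holomorphically to a small disc.

\emph{Step 2: Closed data.}
In this case $1$ is a period, $H=B/2$ is constant, and $\eta=H/6$. So $\C(g_2,g_3,\eta)\subset\C(a^2,c^2)$ has transcendence degree at most two. By Lemma \ref{lem:trans}, $g_2$ and $g_3$ are constant, and hence so are $a^2$ and $c^2$. In the remaining steps the data are not closed.

\emph{Step 3: The curve lies on an algebraic surface.}
By \eqref{eq:K}, the curve lies in the linear space
\[
\Lambda:=\{(J,K_0)\mid K_0\perp V_0,\ \ K_0+J\times P\perp V_1\}.
\]
This space has dimension four unless $V_0,V_1,P$ are all parallel. In that exceptional case we rotate the elasticae about their common axis, analytically in $t$, so that $K_0$ lies on a fixed line, and we add this condition to the definition of $\Lambda$. Thus always $\dim\Lambda=4$. If $P\times V_1=0$, then $\Lambda$ is the product of $\R^3$ and a line. Otherwise $K_0$ ranges over all of $V_0^\perp$.

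By \eqref{eq:HB}, the following quadratic polynomials on $\Lambda$ vanish on the curve:
\begin{align*}
f_0&:=\tfrac12|K_0|^2+\langle J,V_0-P\rangle-\tfrac12B,\\
f_1&:=\tfrac12|K_0+J\times P|^2+\langle J,V_1-P\rangle-\tfrac12B.
\end{align*}

The polynomial $f_0$ is irreducible over $\C$. If $P\times V_1=0$, this holds because $f_0$ is affine in $J$ with constant coefficient $V_0-P\neq0$. Otherwise its quadratic part is positive semidefinite of rank two. A factorization would then consist of complex conjugate factors, contradicting $f_0(0)<0$.

Moreover, $f_0$ does not divide $f_1$. Otherwise $f_1=f_0$, by comparing constant terms. At $(J,K_0)=(rV_1,0)\in\Lambda$ we have
\[
f_1-f_0=\tfrac12r^2|V_1\times P|^2+r(1-\langle V_0,V_1\rangle),
\]
so $V_0=V_1$ and $P\times V_1=0$. Then $\Lambda$ contains every $(J,0)$, and $f_1=f_0$ forces $P=0$. The data would be closed.

Consequently, the field $\mathcal F:=\C(J,K_0)$ of functions of $t$ has transcendence degree at most two.

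\emph{Step 4: The lattice is constant.}
The field $\mathcal F$ contains $H$, $a^2$, $c$, $\langle J,P\rangle$, and the values of $z$ and $z'=\det(J,K,T)$ at both ends. By \eqref{eq:wp} and \eqref{eq:zeta} it contains $g_2$, $g_3$, $\zeta(\beta+1)-\zeta(\beta)$, and the values of $\wp,\wp'$ at $\beta$ and $\beta+1$. By the addition theorems it therefore contains the field $\mathcal K$ of Lemma \ref{lem:trans}. Hence $g_2,g_3$ are constant.

Now \eqref{eq:HB}, \eqref{eq:wp} and \eqref{eq:zeta} give
\begin{equation}\label{eq:Hbeta}
H=\tfrac34B-3\big(\zeta(\beta+1)-\zeta(\beta)\big),\qquad a^2=g_2-\tfrac13H^2.
\end{equation}
If $\beta$ is constant, then so is $\I$. We suppose that $\beta$ is nonconstant and derive a contradiction.

\emph{Step 5: The phase is constant.}
First assume that $1$ is not a period. The quantities $a^2$, $z(0)=\langle J,V_0\rangle$, $z(1)=\langle J,V_1\rangle$ and $\langle J,P\rangle=H-\frac12B$ are elliptic functions of $\beta$. The Gram determinant of the four vectors $J,V_0,V_1,P$ vanishes, and this identity extends to all complex $\beta$.

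At $\beta=0$, the functions $z(0)$ and $a^2$ have double poles, while $z(1)$ and $\langle J,P\rangle$ have simple poles. The only term of the determinant which can have a pole of order four is $-|V_1\times P|^2z(0)^2$. Hence $P=rV_1$ for some $r\in\R$, so that $H-\frac12B=rz(1)$. At $\beta=-1$ the left side has a simple pole, whereas the right side has a double pole or is zero. This is impossible.

Now assume that $1$ is a period. By \eqref{eq:Hbeta}, $H$ and $a$ are constant, so our elasticae are congruent to shifted arcs of one fixed elastica $\gamma:\R\to\R^3$. For this curve,
\[
\langle T(s),T(s+1)\rangle\quad\text{and}\quad\langle T(s),\gamma(s+1)-\gamma(s)\rangle
\]
are constant for $s$ in an interval. The triples $(J,K,T)$ at $0$ and at $1$ have equal Gram matrices and equal determinants. Hence $T(s+1)=RT(s)$ for a rotation $R$ about $J$, through some angle $\Theta$. Then
\[
\langle T(s),T(s+1)\rangle=\cos\Theta+(1-\cos\Theta)\,z(s)^2/a^2,
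\]
so $R$ is the identity. Thus $V_0=V_1$, and by \eqref{eq:K} the chord $\gamma(s+1)-\gamma(s)$ equals $rJ$ with $r$ independent of $s$. Since $rz(s)$ is constant, $r=0$. So the data are closed, a contradiction.
\end{proof}

A real analytic set is a locally finite union of connected analytic submanifolds \cite{BM}. Proposition \ref{prop:rigid} therefore has the following consequence.

\begin{corollary}\label{cor:countable}
The map $\I_\Gamma$ takes countably many values on $\mathcal Z$, and finitely many on each bounded subset of $\mathcal Z$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
By \cite[Theorem 1.1]{Miura24}, any sequence of elasticae in $\A_{\Gamma,1}$ with $\B\leq E$ has a smoothly convergent subsequence. Along it $K$ and $K'=J\times T$ are bounded. As the limit tangent is nonconstant, $J$ is bounded too. So these elasticae form a bounded subset of $\mathcal Z$, and Corollary \ref{cor:countable} applies.
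\end{proof}

\section{Counting}\label{sec:count}

\subsection{Upper bound}

We call a set or a map \emph{definable} if it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. This class contains all semialgebraic sets and the restrictions of $\sin$ and $\cos$ to bounded intervals. It is closed under Boolean operations, projections, composition, inversion and differentiation. We need two further facts.
\begin{itemize}
\item[(O1)] A countable definable set is finite. For a definable set $\mathcal D\subset\R^d\times\R^{d'}$, the cardinalities of the finite fibres $\mathcal D_x$, $x\in\R^d$, have a common bound \cite{DM}.
\item[(O2)] If $f(x,y)$ is semialgebraic and $f(x,\cdot)$ is integrable for all $x$ in a semialgebraic set, then $x\mapsto\int f(x,y)\,dy$ is definable on that set \cite{CLR,CM}.
\end{itemize}

Consider parameters $(H,a,c)$ with $a>0$, $c\geq0$, and $F>0$ somewhere in $(-a,a)$. To them we attach a \emph{model elastica} $\R\to\C\times\R$, with $J=(0,a)$ and $z(0)=z_-$. Let $p\in(0,\infty]$ be the period of $z$, and let $Z(s):=\int_0^sz$. For $|s|\leq p/2$,
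\[
|s|=\int_{z_-}^{z(s)}\frac{dx}{\sqrt{F(x)}},\qquad Z(s)=\sgn(s)\int_{z_-}^{z(s)}\frac{x\,dx}{\sqrt{F(x)}}.
\]
If $c>0$, the tangent on this interval is
\[
T=\Big(e^{i\varphi}\sqrt{1-z^2/a^2},\ z/a\Big),\qquad
\varphi(s)=\sgn(s)\int_{z_-}^{z(s)}\frac{ac\,dx}{(a^2-x^2)\sqrt{F(x)}}.
\]
If $c=0$, the factor $e^{i\varphi}$ is replaced by $\sgn(s)$.

For $p<\infty$ we have $T(s+p)=R_\Theta T(s)$, where $R_\Theta$ is the rotation about $J$ through the angle $\Theta$. For $c=0$ we have $\Theta=\pi$ if $H<a$, and $\Theta=0$ if $H>a$. For $c>0$,
\begin{equation}\label{eq:halphen}
\Theta=2\varphi(p/2)=2\pi-2\int_{z_*}^\infty\frac{ac\,dx}{(x^2-a^2)\sqrt{F(x)}}\in(0,2\pi).
\end{equation}
This is Halphen's bound for the spherical pendulum. As in \cite{Weinstein}, it follows from the residue theorem on $\C\setminus([z_-,z_+]\cup[z_*,\infty))$, since the integrand defining $\varphi$ has residue $1/(2i)$ at both $x=\pm a$.

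By (O2) and \eqref{eq:halphen}, $p$ and $\Theta$ are definable functions of $(H,a,c)$. Likewise $z,z',Z,T,K$ are definable functions of $(H,a,c,s)$ on $\{|s|\leq p/2\}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The data $\Gamma$ are determined up to isometry by
\[
G:=(\langle V_0,V_1\rangle,\ \langle V_0,P\rangle,\ \langle V_1,P\rangle,\ |P|^2).
\]
Any elastica of length one with nonconstant curvature is congruent to an arc $[s_0,s_1+lp]$ of a model, where $l\geq0$ is an integer and
\begin{equation}\label{eq:arc}
|s_0|,|s_1|\leq p/2,\qquad s_1+lp-s_0=1.
\end{equation}
If $p=\infty$, we take $l=0$ and omit all terms multiplied by $l$. Choose the integer $m$ with
\begin{equation}\label{eq:m}
0\leq l\Theta-2\pi m<2\pi.
\end{equation}
Then $0\leq m\leq l$. With $R:=R_{l\Theta-2\pi m}$, the data of the arc are given by
\begin{equation}\label{eq:data}
\begin{aligned}
V_0&=T(s_0), & J\times P&=RK(s_1)-K(s_0),\\
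V_1&=RT(s_1), & \langle J,P\rangle&=Z(s_1)-Z(s_0)+2lZ(p/2),
\end{aligned}
\end{equation}
and its invariants are $\I=(H,a^2,z(s_0),z'(s_0))$.

We now let $l$ and $m$ be \emph{real} variables. Let $\mathcal D$ be the set of all $(l,m,G,\I)$ obtained from some $(H,a,c,s_0,s_1)$ through \eqref{eq:arc}--\eqref{eq:data}. By \eqref{eq:m}, the rotation $R$ involves only a bounded angle, so $\mathcal D$ is definable.

For integers $l\geq0$ and $m$, the fibre of $\mathcal D$ over $(l,m,G)$ consists of invariants of actual elasticae with data $G$. If the data are not closed, this fibre is countable by Corollary \ref{cor:countable}. By (O1) it has at most $C_0$ elements, where $C_0$ does not depend on $l$, $m$ or $G$. For closed data we apply the same argument to the image of $\mathcal D$ under $\I\mapsto(H,a^2,c^2)$.

The arc has at least $2l-3$ vertices. By Theorem \ref{thm:index}, $\ind\gamma\leq k$ implies $l\leq(k+7)/2$. So only $O((k+1)^2)$ pairs $(l,m)$ occur, and each contributes at most $C_0$ classes.

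An elastica of constant curvature is congruent to one with $T(s)=(e^{i\omega s}\sin\vartheta,\cos\vartheta)$. Write $\omega=2\pi m+\omega_0$ with $0\leq\omega_0<2\pi$. Then $G$ and $\I$ are definable functions of $(m,\omega_0,\vartheta)$. As before, each integer $m$ contributes a universally bounded number of classes, and $m\leq(k+5)/2$ by Lemma \ref{lem:helix}. This completes the proof.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use the models with $a=1$, $H>1$ and small $c>0$. Let $\bar z(H,c)$ be the mean of $z$ over a period. As $c\to0$, locally uniformly in $H>1$, we have $z_\pm\to\pm1$ and, by \eqref{eq:halphen}, $\Theta\to2\pi$. Also $\bar z$ tends to the mean of $x\in(-1,1)$ with respect to the weight $((H-x)(1-x^2))^{-1/2}$. This mean is positive. It tends to $1$ as $H\downarrow1$ and to $0$ as $H\to\infty$.

Put $\hat P:=P/|P|$. Since $\Theta<2\pi$, we can choose successively $H_1<H_2$, a small $c_2$, numbers $\alpha_1<\alpha_2$, and $c_1\in(0,c_2)$ such that on $[H_1,H_2]\times[c_1,c_2]$,
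\begin{gather*}
\bar z>0,\qquad z_-<\langle V_i,\hat P\rangle<z_+\quad(i=0,1),\\
\bar z(H_2,c)<|P|<\bar z(H_1,c),\qquad
\Theta(H,c_2)<2\pi\alpha_1<2\pi\alpha_2<\Theta(H,c_1).
\end{gather*}
Let $e\in\S^2$ range over a small closed neighbourhood of $\hat P$ which projects onto a centred square in $P^\perp$. Then $(H,c,e)$ ranges over a four-dimensional box.

Define $s_i\in(0,p/2)$ by $z(s_i)=\langle V_i,e\rangle$. Take the arc $[s_0,s_1+lp]$ of the model and rescale it to length one. Rotate it so that $J$ points along $e$ and its initial tangent is $V_0$. By \eqref{eq:data}, its chord is
\[
P_l=\bar z\,e+O(1/l),
\]
uniformly on the box. Its final tangent has the same $e$-component as $V_1$. It equals $V_1$ exactly when $l\Theta+\chi$ is a multiple of $2\pi$, where $\chi$ is a continuous function on the box, independent of $l$.

For large $l$ and any integer $m\in[\alpha_1l,\alpha_2l]$, consider the continuous map
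\[
(H,c,e)\mapsto\Big(P_l-P,\ \ \Theta+\frac{\chi-2\pi m}{l}\Big)\in\R^4.
\]
The $\hat P$-component of $P_l-P$ has opposite signs on the two $H$-faces. Its two transverse components have opposite signs on the corresponding pairs of $e$-faces. The last component has opposite signs on the two $c$-faces. By the Poincar\'e--Miranda theorem the map has a zero, which gives an elastica in $\A_{\Gamma,1}$.

This elastica has exactly $2l$ vertices, so its index is at most $2l$ by Theorem \ref{thm:index}. Its congruence class determines $l$ and $\Theta$. Since $|2\pi m-l\Theta|\leq\max|\chi|$, each class arises from a bounded number of pairs $(l,m)$. For large $k$, the number of pairs with $2l\leq k$ is at least a positive multiple of $k^2$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

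\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{BB} A.~Borum and T.~Bretl, \emph{When is a helix stable?}, Phys. Rev. Lett. \textbf{125} (2020), 088001.

\bibitem{CM} R.~Cluckers and D.~J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. \textbf{156} (2011), 311--348.

\bibitem{CLR} G.~Comte, J.-M. Lion, and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{FS} G.~Frobenius and L.~Stickelberger, \emph{Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten}, J. Reine Angew. Math. \textbf{92} (1882), 311--327.

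\bibitem{Kho} A.~G. Khovanskii, \emph{Real analytic varieties with the finiteness property and complex abelian integrals}, Funct. Anal. Appl. \textbf{18} (1984), 119--127.

\bibitem{LS84} J.~Langer and D.~A. Singer, \emph{Knotted elastic curves in $\R^3$}, J. London Math. Soc. (2) \textbf{30} (1984), 512--520.

\bibitem{LS85} J.~Langer and D.~A. Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology \textbf{24} (1985), 75--88.

\bibitem{Maddocks} J.~H. Maddocks, \emph{Stability of nonlinearly elastic rods}, Arch. Rational Mech. Anal. \textbf{85} (1984), 311--354.

\bibitem{Mahler} K.~Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. \textbf{10} (1969), 445--450.

\bibitem{Miura20} T.~Miura, \emph{Elastic curves and phase transitions}, Math. Ann. \textbf{376} (2020), 1629--1674.

\bibitem{Miura24} T.~Miura, \emph{Smooth compactness of elasticae}, arXiv:2409.00725.

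\bibitem{MY} T.~Miura and K.~Yoshizawa, \emph{General rigidity principles for stable and minimal elastic curves}, J. Reine Angew. Math. \textbf{810} (2024), 253--281.

\bibitem{Sachkov} Yu.~L. Sachkov, \emph{Conjugate points in the Euler elastic problem}, J. Dyn. Control Syst. \textbf{14} (2008), 409--439.

\bibitem{Var} A.~N. Varchenko, \emph{Estimate of the number of zeros of an abelian integral depending on a parameter and limit cycles}, Funct. Anal. Appl. \textbf{18} (1984), 98--108.

\bibitem{Weinstein} A.~Weinstein, \emph{The spherical pendulum and complex integration}, Amer. Math. Monthly \textbf{49} (1942), 521--523.

\end{thebibliography}

\end{document}
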